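\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}

\title{Maps Preserving One Distance on Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Aleksandrov's conservative distance problem on simply connected nilpotent Lie groups of arbitrary step. For a left-invariant Riemannian or sub-Riemannian metric in dimension at least two, we prove that a continuous self-map which preserves a single distance, of any size, is an isometry. So is a surjection which preserves that distance in both directions. The same holds in a sub-Finsler Carnot group if and only if the group does not split off a line as an $\ell_\infty$-factor. For general left-invariant geodesic distances, such maps are affine outside an explicit exceptional case, but need not be isometric.
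\end{abstract}

\maketitle

\section{Introduction}

A small part of a metric can determine all of it. The best known instance is a theorem of F.~S.\ Beckman and D.~A.\ Quarles \cite{BQ}: a self-map of Euclidean space of dimension at least two which preserves the distance $1$ is an isometry. Here a map $f:(X,d)\to(X',d')$ \emph{preserves the distance $r$} if $d(x,y)=r$ implies $d'(f(x),f(y))=r$. It preserves $r$ \emph{in both directions} if the converse implication holds as well. In 1970, A.~D.\ Aleksandrov \cite{A} raised the problem of finding the spaces, and the conditions on $f$, for which one preserved distance forces $f$ to be an isometry.

We consider this problem for simply connected nilpotent Lie groups with left-invariant distances. We solve it under each of two customary hypotheses on $f$:
\begin{itemize}
\item[(C)] $f$ is continuous and preserves some distance $r>0$;
\item[(S)] $f$ is surjective and preserves some distance $r>0$ in both directions.
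\end{itemize}
Neither injectivity nor surjectivity is assumed in (C), and no regularity is assumed in (S).

\begin{thm}\label{t:riem}
Let $G$ and $H$ be simply connected nilpotent Lie groups with $\dim G\geq\dim H\geq2$, each equipped with a left-invariant Riemannian or sub-Riemannian distance. Every map $f:G\to H$ satisfying {\rm(C)} or {\rm(S)} is an isometry. Moreover, it is affine, that is, a group isomorphism followed by a left translation.
\end{thm}

On Carnot groups we can allow every norm, and we find exactly one kind of exception.

\begin{thm}\label{t:carnot}
For a nontrivial sub-Finsler Carnot group $G$, the following are equivalent:
\begin{enumerate}
\item every self-map of $G$ satisfying {\rm(C)} is an isometry;
\item every self-map of $G$ satisfying {\rm(S)} is an isometry;
\item $G$ is not a direct product $\R\times G_0$ with the distance $\max\{|t-t'|,d_0\}$, where $(G_0,d_0)$ is a possibly trivial sub-Finsler Carnot group.
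\end{enumerate}
\end{thm}

Both results are deduced from Theorem \ref{t:main}, which applies to all left-invariant geodesic distances. As far as we know, they are new already for the first Heisenberg group.

Earlier work concerns mainly normed spaces and spaces of nonpositive curvature. Th.~M.\ Rassias and P.\ \v{S}emrl \cite{RS} showed that maps with property (S) between normed spaces change distances by a bounded amount, and Gy.~P.\ Geh\'er \cite{Ge} extended the Beckman--Quarles theorem to strictly convex planes. A.~V.\ Kuz'minykh \cite{Ku} treated hyperbolic spaces. Following work of V.~N.\ Berestovskii \cite{Be2}, P.~D.\ Andreev \cite{An} solved the problem in the form (S) for locally compact, geodesically complete $\mathrm{CAT}(0)$ spaces that are connected at infinity. M.\ Mainkar and B.\ Schmidt \cite{MS} studied Riemannian manifolds for $r$ below the convexity radius. In our setting $r$ is arbitrary, balls need not be convex, and minimizing geodesics need be neither unique nor extendable.

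For maps that preserve \emph{all} distances, the conclusion that $f$ is affine is due to E.\ Le Donne and A.\ Ottazzi \cite{LO} in Carnot groups, and to V.\ Kivioja and Le Donne \cite{KL} in general nilpotent groups. We use their theorem, but only for asymptotic cones.

The proof has three steps. First, Borsuk's theorem shows that $f$ maps balls of radius $2r$ onto balls. Next, we compare a large number of balls with distant centers and find that $f$ commutes exactly, on the level of the abelianization, with certain right translations. Finally, we descend the lower central series by following the largest elements of compact sets in a bi-invariant order. Such orders were used by D.~W.\ Morris, J.\ Morris and G.\ Verret \cite{MMV} to study isomorphisms of Cayley graphs of discrete nilpotent groups.

\medskip
\noindent\textbf{Structure.} In Section \ref{s:prelim} we fix notation and prove two auxiliary lemmas. Section \ref{s:notions} relates the different ways in which a map can preserve a distance. The main theorem and Theorems \ref{t:riem} and \ref{t:carnot} are proved in Section \ref{s:main}. Section \ref{s:ex} contains examples, and Section \ref{s:final} says what is left open.

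\section{Preliminaries}\label{s:prelim}

Section \ref{ss:groups} and Theorem \ref{t:known} collect standard material, for which \cite{LD} is a general reference.

\subsection{Nilpotent groups with geodesic distances}\label{ss:groups}

Let $G$ be a connected, simply connected nilpotent Lie group. We identify $G$ with its Lie algebra $\mathfrak g$ by the exponential map. The product is then polynomial, $g^n=ng$ for $n\in\Z$, and Lebesgue measure, denoted by $\vol$, is invariant under left and right translations and under inversion. The neutral element $e$ is the only element whose positive powers are bounded.

Let $G_1=G$ and $G_{j+1}=[G,G_j]$. Choose subspaces $V_j$ with $G_j=V_j\oplus G_{j+1}$. The linear projection $\pi:G\to V_1$ along $G_2$ is a group homomorphism. For $\lambda\in V_1^*$ we abbreviate $\lambda(\pi(g))$ to $\lambda(g)$.

By a \emph{geodesic distance} on $G$ we mean a left-invariant geodesic metric $d$ which induces the manifold topology. These are exactly the sub-Finsler distances \cite{Be1}: there is a normed subspace $\Delta$ generating $\mathfrak g$ such that $d$ is the infimum of the lengths of curves whose left-translated velocity, or \emph{control}, lies in $\Delta$. The distance is \emph{sub-Riemannian} if the norm is Euclidean; this includes the Riemannian case $\Delta=\mathfrak g$. We call $(G,d)$ a \emph{sub-Finsler Carnot group} if the $V_j$ can be chosen so that $\Delta=V_1$ and $[V_1,V_j]=V_{j+1}$.

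We write $|g|=d(e,g)$, and we denote by $B$ and $S$ the closed unit ball and the unit sphere. For $n\in\mathbb N$, the product set $B^n$ is the closed ball of radius $n$, and it is compact. The set
\[
K:=\pi(B)
\]
is the image under $\pi$ of the unit ball of $\Delta$. Hence it is the unit ball of a norm $\|\cdot\|$ on $V_1$. The distance, unit ball and unit sphere of a second group $H$ are denoted by $d'$, $B'$ and $S'$.

\subsection{Asymptotic cones}

Let $\delta_R$ be the linear map which multiplies $V_j$ by $R^j$. The rescaled product
\[
p*_Rq:=\delta_{1/R}(\delta_Rp\cdot\delta_Rq)
\]
is a polynomial in $p$, $q$ and $1/R$. As $R\to\infty$ it converges to the product $*$ of a Carnot group $G_\infty$ on the same vector space. We give $G_\infty$ the sub-Finsler distance $d_\infty$ defined by $(V_1,\|\cdot\|)$, and put $|p|_\infty=d_\infty(e,p)$. The volume of a $d_\infty$-ball of radius $\eta$ is proportional to $\eta^Q$, where $Q$ is the Hausdorff dimension of $G_\infty$.

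\begin{thm}\label{t:known}
\leavevmode
\begin{enumerate}
\item[(a)] {\rm(\cite{P1}, \cite{Br})} We have $|g|/|g|_\infty\to1$ as $g\to\infty$. Consequently, $R^{-1}d(\delta_Rp,\delta_Rq)\to d_\infty(p,q)$ locally uniformly as $R\to\infty$.
\item[(b)] {\rm(\cite{P2})} A Lipschitz map between Carnot groups is differentiable at almost every point: its rescalings at that point converge locally uniformly to a homomorphism which commutes with the dilations.
\item[(c)] {\rm(\cite{LO}, \cite{KL})} A surjective isometry between sub-Finsler Carnot groups which fixes $e$ is a group isomorphism, and it commutes with the dilations.
\end{enumerate}
\end{thm}

By (b), for almost every $p$ there is $\lambda_p\in V_1^*$ such that
\begin{equation}\label{eq:slope}
|p*q|_\infty=|p|_\infty-\lambda_p(q)+o(|q|_\infty)\quad\text{as }q\to e.
\end{equation}
The next lemma says that there are many such slopes, and that they govern the average increments of $|\cdot|$ far from the origin. Put
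\[
W_p(R,\eta):=\delta_R\bigl(\{q:\ d_\infty(p,q)\leq\eta\}\bigr).
\]

\begin{lemma}\label{l:average}
Let $p$ range over the points at which \eqref{eq:slope} holds.
\begin{enumerate}
\item[(a)] For every $Z\in V_1$ we have $\sup_p\lambda_p(Z)=\|Z\|$.
\item[(b)] Let $\phi(w)=|w|$ or $\phi(w)=\lceil|w|\rceil$. For every $p$ and every $g\in G$,
\[
\lim_{\eta\to0}\limsup_{R\to\infty}\left|\frac{1}{\vol W_p(R,\eta)}\int_{W_p(R,\eta)}\bigl(\phi(wg)-\phi(w)\bigr)\,dw+\lambda_p(g)\right|=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call the supremum $a$. Since $|\cdot|_\infty$ is $1$-Lipschitz and $|Z|_\infty=\|Z\|$, we have $a\leq\|Z\|$. By Fubini's theorem, for almost every $p$ the function $t\mapsto|p*tZ|_\infty$ has derivative at least $-a$ almost everywhere. Thus $|p|_\infty-|p*Z|_\infty\leq a$ for almost every $p$, and by continuity for all $p$. The choice $p=-Z$ gives $\|Z\|\leq a$.

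(b) Fix $\sigma\in(0,1)$, and write $W=W_p(R,\eta)$ and $m=\lfloor\sigma\eta R\rfloor$. For $0\leq i\leq m$ we have $\delta_{1/R}(g^i)=\frac iR\pi(g)+O(1/R)$. Hence, for large $R$, both $W$ and $Wg^i$ lie in $W_p(R,(1+C\sigma)\eta)$, where $C=\|\pi(g)\|+1$. They have the same volume, so their symmetric difference has volume $O(\sigma)\vol W$.

The integrand is bounded. Its mean over $W$ therefore differs by $O(\sigma)$ from its mean over each $Wg^i$, and hence from the mean over $W$ of
\[
\frac{\phi(wg^m)-\phi(w)}{m}.
\]
For $w=\delta_Rq$, this quotient converges uniformly, as $R\to\infty$, to
\[
\frac{|q*\sigma\eta\pi(g)|_\infty-|q|_\infty}{\sigma\eta}.
\]
By \eqref{eq:slope}, the last expression tends to $-\lambda_p(g)$ as $\eta\to0$, uniformly for $d_\infty(p,q)\leq\eta$. Since $\sigma$ is arbitrary, the claim follows.
\end{proof}

\subsection{Closed subsemigroups}

The following facts will allow us to turn inequalities into equalities. Statements of this kind are familiar in the theory of nilpotent groups; we give a proof of the version that we need.

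\begin{lemma}\label{l:semigroup}
Let $T\subset G$ be a closed subsemigroup such that $\pi(T)$ contains a symmetric set spanning $V_1$. Then:
\begin{enumerate}
\item[(a)] $T$ is a cocompact subgroup of $G$;
\item[(b)] $T\cap G_2$ is cocompact in $G_2$;
\item[(c)] if the image of $T\cap G_2$ in $G_2/G_3$ is dense, then $G_2\subset T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $q\in G_\infty$ can be written as $t_1\pi(s_1)*\dots*t_m\pi(s_m)$ with $t_i>0$ and $s_i\in T$. Thus $q$ is the limit, as $R\to\infty$, of the points $\delta_{1/R}(s_1^{\lceil Rt_1\rceil}\cdots s_m^{\lceil Rt_m\rceil})\in\delta_{1/R}T$.

It follows that there is $r_0$ such that every $g$ with $|g|\geq r_0$ satisfies $|tg|\leq|g|/2$ for some $t\in T$. Indeed, given a sequence of counterexamples $g_k$ with $R_k=|g_k|\to\infty$, we may assume that $\delta_{1/R_k}g_k\to p$. Approximating $q=-p$ as above, we obtain $t_k\in T$ with $|t_kg_k|=o(R_k)$, a contradiction. By iteration, every set $Tg$ meets the compact ball $D$ of radius $r_0$.

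Let $a,b\in T$. By polynomial growth, two different words of the same length in $a$ and $b$ have the same value. Cancelling their common final part, we find $Ta\cap Tb\neq\emptyset$. For $c$ in this intersection, $Tc\subset Ta\cap Tb$. So the compact sets $Tt\cap D$, $t\in T$, have the finite intersection property, and they contain a common point $a_0\in T$. For every $t\in T$ we get $a_0\in Tta_0$, that is, $t^{-1}\in T$. Hence $T$ is a group, and $G=TD$.

(b) Iterated commutators show that the image of $T\cap G_j$ spans $G_j/G_{j+1}$ for every $j$. This image is therefore cocompact, and (b) follows layer by layer.

(c) Taking commutators with elements of $T$, we see that the image of $T\cap G_j$ in $G_j/G_{j+1}$ is dense for every $j\geq2$. Since $T$ is closed, descending induction on $j$ gives $G_j\subset T$.
\end{proof}

\section{Notions of distance preservation}\label{s:notions}

Throughout this section and the next, $G$ and $H$ are simply connected nilpotent Lie groups with geodesic distances, and $\dim G\geq\dim H\geq2$. For $f:G\to H$ and $x\in G$ we put
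\[
f_x(g):=f(x)^{-1}f(xg).
\]

\subsection{From spheres to balls}

We normalize the preserved distance to $r=1$. The first lemma is the counterpart of an observation of Rassias and \v{S}emrl \cite{RS}. Some care is needed because we do not know that $S$ is connected.

\begin{lemma}\label{l:two}
If $f:G\to H$ preserves the distance $1$, then $f(xB^2)\subset f(x)B'^2$ for all $x\in G$.
\end{lemma}

\begin{proof}
It suffices to show that $S\cap gS\neq\emptyset$ whenever $|g|\leq2$. Let $\Omega$ be the unbounded component of $G\setminus B$. The set $\widehat B=G\setminus\Omega$ is compact and connected. Since Euclidean space is unicoherent, $\Sigma=\widehat B\cap\overline\Omega$ is a connected subset of $S$. Its complement is the disjoint union of $\Omega$ and the bounded open set $I=G\setminus\overline\Omega$.

Suppose that $\Sigma\cap g\Sigma=\emptyset$. If $g\Sigma\subset I$, then the unbounded connected set $\overline\Omega$ avoids $g\Sigma$, so it lies in $g\Omega$. This gives $g\widehat B\subset I\subset\widehat B$. That is impossible, because a compact subset of $I$ has smaller volume than $I$. Hence $g\Sigma\subset\Omega$, and symmetrically $\Sigma\subset g\Omega$. Now the connected set $\widehat B$ avoids $g\Sigma$ and meets $g\Omega$, so $\widehat B\subset g\Omega$. This contradicts $B\cap gB\neq\emptyset$.
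\end{proof}

\begin{lemma}\label{l:SC}
Property {\rm(S)} implies property {\rm(C)}.
\end{lemma}

\begin{proof}
If $f(x)=f(y)$, then $xS=yS$. Thus $y^{-1}x$ has bounded powers, and $x=y$. So $f$ is bijective, and Lemma \ref{l:two}, whose proof uses only that the source has dimension at least two, applies to $f$ and to $f^{-1}$.

Let $x_k\to x$. The sequence $f(x_k)$ is bounded; let $f(y)$ be one of its cluster points. If $d(z,x)<2$, then $d'(f(z),f(x_k))\leq2$ for large $k$. Hence $d'(f(z),f(y))\leq2$, and so $d(z,y)\leq2$. We obtain $xB^2\subset yB^2$. Again $y^{-1}x$ has bounded positive powers, and $y=x$.
\end{proof}

\begin{proposition}\label{p:balls}
If $f:G\to H$ is continuous and preserves the distance $1$, then $\dim G=\dim H$ and $f(xB^2)=f(x)B'^2$ for all $x\in G$.
\end{proposition}

\begin{proof}
Fix $x$. Using the vector space structure of $G$, define
\[
F_t(g):=f_{(1-t)x-tg/2}(g),\qquad g\in B,\quad t\in[0,1].
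\]
Each $F_t$ maps $S$ into $S'$. Moreover, $F_0=f_x$, and $F_1(g)=f(-g/2)^{-1}f(g/2)$ is an odd map.

The open unit ball $U\subset G$ is a bounded symmetric neighborhood of the origin, with boundary $S$. By the Borsuk--Ulam theorem, $\dim H<\dim G$ is impossible. By Borsuk's theorem, the Brouwer degree $\deg(F_1,U,e)$ is odd; see \cite[\S4]{De} for both results. The open unit ball $U'\subset H$ is connected and disjoint from $S'$. Hence $\deg(f_x,U,y)$ is odd for every $y\in U'$. Therefore $f(xB)\supset f(x)B'$ for every $x$. Applying this twice and using Lemma \ref{l:two} finishes the proof.
\end{proof}

After dividing both distances by $2$, we are led to the following class of maps.

\begin{definition}
Let $\dim G=\dim H$. A continuous map $f:G\to H$ is \emph{ball-preserving} if $f(xB)=f(x)B'$ for all $x\in G$.
\end{definition}

Such a map satisfies $f(xB^n)=f(x)B'^n$ for all integers $n\geq0$, and all the maps $f_x$ are ball-preserving too.

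\subsection{Ball-preserving maps at large scales}

\begin{proposition}\label{p:cone}
Let $f$ be ball-preserving. There are $R_k\to\infty$ and an isometric isomorphism $\Phi:G_\infty\to H_\infty$, commuting with the dilations, such that for every $x\in G$ we have $\delta_{1/R_k}\circ f_x\circ\delta_{R_k}\to\Phi$ locally uniformly.
\end{proposition}

\begin{proof}
We have $d'(f(x),f(y))\leq d(x,y)+1$. By Theorem \ref{t:known}(a) and the Arzel\`a--Ascoli argument, the maps $\delta_{1/R}\circ f\circ\delta_R$ converge along a sequence $R_k$ to a $1$-Lipschitz map $\Phi$ with $\Phi(e)=e$. Fixed left translations rescale to the identity, so every $f_x$ has the same limit.

The map $\Phi$ sends each closed ball onto the closed ball of the same radius about the image of its center. So does its differential at a point provided by Theorem \ref{t:known}(b). This differential is a surjective linear map between spaces of equal dimension, and hence an isometry. Consequently, balls of equal radius in $G_\infty$ and $H_\infty$ have the same positive and finite Hausdorff measure $\mathcal H^Q$.

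If $\Phi(p)=\Phi(q)$ with $p\neq q$, then two small disjoint balls about $p$ and $q$ have the same image. Since $\Phi$ does not increase $\mathcal H^Q$, it would strictly decrease the measure of a ball containing both of them. This is impossible. Thus $\Phi$ is bijective, hence an isometry, and Theorem \ref{t:known}(c) applies.
\end{proof}

\section{The main result}\label{s:main}

\begin{definition}
We call $(G,d)$ \emph{exceptional} if there are a central element $z\in G$ and a hyperplane $W\subset V_1$ such that
\[
\|t\pi(z)+w\|=\max\{|t|,\|w\|\}\quad\text{for all }t\in\R,\ w\in W.
\]
\end{definition}

In an exceptional group the center is not contained in $G_2$, so $\R$ is a direct factor. Also, the norm $\|\cdot\|$ of an exceptional group of dimension at least two is neither smooth nor strictly convex.

\begin{thm}\label{t:main}
Let $G$ and $H$ be simply connected nilpotent Lie groups with geodesic distances and $\dim G\geq\dim H\geq2$. Suppose that $f:G\to H$ satisfies {\rm(C)} or {\rm(S)}. Then $G$ and $H$ are isomorphic, and $f$ is at bounded distance from an affine map. If $(G,d)$ is not exceptional, then $f$ is affine.
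\end{thm}

By Lemma \ref{l:SC} and Proposition \ref{p:balls}, we may assume that $f$ is ball-preserving, and also that $f(e)=e$. We use the linear map $\Phi$ of Proposition \ref{p:cone} to identify the underlying vector spaces of $G$ and $H$. The two groups then share $V_j$, $\delta_R$, $\pi$, $K$, $\vol$ and $d_\infty$, although their products and distances may differ. For every $x\in G$,
\begin{equation}\label{eq:blowdown}
\delta_{1/R_k}\circ f_x\circ\delta_{R_k}\to\mathrm{id}\quad\text{locally uniformly}.
\end{equation}

\subsection{Exposed directions}

The first task is to pass from the asymptotic statement \eqref{eq:blowdown} to an exact one. Recall that $X\in K$ is \emph{exposed} if some linear functional attains its maximum over $K$ only at $X$. By Straszewicz's theorem, the exposed points span $V_1$.

\begin{proposition}\label{p:exposed}
Let $s\in B$, and assume that $X=\pi(s)$ is an exposed point of $K$. Then $\pi(f_x(s))=X$ for every $x\in G$.
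\end{proposition}

The idea is that, for a suitable family of distant points $z$, the step $s$ almost always gains a full unit of distance towards $z$. If $f(s)$ had the wrong projection, it would fail to do so for a definite proportion of the images of these points.

\begin{proof}
Replacing $f$ by $f_x$, we may take $x=e$. Suppose that the point $Y=\pi(f(s))\in K$ differs from $X$. Choose $\lambda_0\in V_1^*$ with $\max_K\lambda_0=\lambda_0(X)=1$ and $\lambda_0(Y)=1-4\theta$, where $0<\theta\leq1/2$. By continuity, there is $\kappa\in(0,1)$ such that
\[
d(g,s)\leq\kappa\quad\Longrightarrow\quad d'(f(g),f(s))\leq\theta .
\]
Choose $u\in H$ with $|u|\leq1-\theta$ and $\pi(u)=-(1-\theta)X$, and put $h=f(s)u$. Then $|h|\leq2$.

Let $\tau>0$. The vector $Z=X+\tau(X-Y)$ satisfies $\|Z\|\geq\lambda_0(Z)=1+4\tau\theta$. By Lemma \ref{l:average}(a), there is a slope $\lambda=\lambda_p$ with $\lambda(Z)\geq1+2\tau\theta$. Since $|\lambda|\leq1$ on $K$, we get $\lambda(X-Y)\geq2\theta$, and
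\begin{equation}\label{eq:lambda}
\lambda(s)\geq1-2\tau,\qquad\lambda(h)=\lambda(Y-X)+\theta\lambda(X)\leq-\theta .
\end{equation}
Define
\[
D(w):=|ws|-|w|+1\geq0,\qquad w\in G,
\]
and consider the subset
\[
\mathcal T:=\bigl\{w'\in W_p(R,\eta)\setminus\{e\}:\ \lceil|w'h|\rceil>\lceil|w'|\rceil\bigr\}
\]
of $H$. Note that $\lceil|w'h|\rceil-\lceil|w'|\rceil\leq2$ always. We apply Lemma \ref{l:average}(b) in $G$ and in $H$. By \eqref{eq:lambda}, if $\eta$ is small and then $R=R_k$ is large,
\begin{equation}\label{eq:counts}
\int_{W_p(R,2\eta)}D\leq3\tau\,2^Q\vol W_p(R,\eta)
\qquad\text{and}\qquad
\vol\mathcal T\geq\tfrac\theta3\vol W_p(R,\eta).
\end{equation}

\medskip\noindent\textbf{Claim.} Let $w'\in\mathcal T$ and $n=\lceil|w'|\rceil$. If $w\in B^n$ and $f(w^{-1})=w'^{-1}$, then $D(w)>\kappa$.

\medskip
Otherwise $d(w^{-1},s)=|ws|\leq n-1+\kappa$. On a geodesic from $s$ to $w^{-1}$ we find $g$ with $d(g,s)\leq\kappa$ and $d(w^{-1},g)\leq n-1$. Then $d'(w'^{-1},f(g))\leq n-1$, so
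\[
|w'h|=d'(w'^{-1},f(s)u)\leq(n-1)+\theta+(1-\theta)=n.
\]
This contradicts $w'\in\mathcal T$, and proves the claim.

\medskip
Choose a maximal family $w_1',\dots,w_N'\in\mathcal T$ whose inverses have mutual distances greater than $1$. The unit balls about these inverses cover $\mathcal T^{-1}$, so $N\geq\vol\mathcal T/\vol B'$. Since $f(B^n)=B'^n$, each $w_i'$ has a point $w_i$ as in the claim. The points $w_i^{-1}$ have mutual distances greater than $1$, because their images do. Hence the sets
\[
O_i:=\{aw_i:\ |a|\leq\kappa/4\}
\]
are pairwise disjoint. Since $D(aw)\geq D(w)-2|a|$, we have $D\geq\kappa/2$ on each of them.

The points $\delta_{1/R}w_i$ stay in a bounded set. By \eqref{eq:blowdown}, the differences $\delta_{1/R}(aw_i)-\delta_{1/R}w_i'$ tend to zero as $k\to\infty$, uniformly in $i$ and in $|a|\leq\kappa/4$. So $O_i\subset W_p(R,2\eta)$ for large $k$. Now \eqref{eq:counts} gives
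\[
\frac{\theta}{3\vol B'}\cdot\frac\kappa2\cdot\vol\{a:|a|\leq\kappa/4\}\leq3\tau\,2^Q .
\]
The left-hand side is positive and independent of $\tau$. For small $\tau$ this is a contradiction.
\end{proof}

\subsection{The first layer}

\begin{proposition}\label{p:first}
There is a decomposition $V_1=\R e_1\oplus\dots\oplus\R e_m\oplus W$, with $m\geq0$, such that
\[
\Bigl\|\sum_it_ie_i+w\Bigr\|=\max\{|t_1|,\dots,|t_m|,\|w\|\}\qquad(t_i\in\R,\ w\in W),
\]
and such that $\pi\circ f=\varphi\circ\pi$, where
\[
\varphi\Bigl(\sum_it_ie_i+w\Bigr)=\sum_ih_i(t_i)e_i+w .
\]
Each $h_i:\R\to\R$ is continuous and nondecreasing, satisfies $h_i(t+1)=h_i(t)+1$, and is not a translation.
\end{proposition}

\begin{proof}
Put $\xi=\pi\circ f-\pi$. Let $\mathcal L\subset V_1^*$ be the set of derivatives of $\|\cdot\|$ at its points of differentiability on $\partial K$. This set is symmetric, and $\|v\|=\sup_{\lambda\in\mathcal L}\lambda(v)$ for all $v\in V_1$.

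Fix $\lambda\in\mathcal L$, the derivative at a point $X\in\partial K$, and let $\psi=\lambda\circ\xi$. Since $f_x(B)\subset B'$,
\begin{equation}\label{eq:cost}
\psi(xs)-\psi(x)=\lambda(f_x(s))-\lambda(s)\leq1-\lambda(s)\qquad(x\in G,\ s\in B).
\end{equation}
Consider the closed subsemigroup
\[
T:=\{g\in G:\ \psi(xg)\leq\psi(x)\text{ for all }x\in G\}.
\]
By Proposition \ref{p:exposed}, $\pi(T)$ contains all exposed points of $K$. By Lemma \ref{l:semigroup}, $T$ is a group, so $\psi$ is invariant under right multiplication by $T$. Choose $s_0\in B$ with $\pi(s_0)=X$. By \eqref{eq:cost}, $s_0\in T$.

Let $v\in\ker\lambda$. Then $\|X+v/n\|=1+o(1/n)$, so there are $s_n\in B$ with $\pi(s_n)=X+v/n+o(1/n)$. Thus $\pi(s_n^ns_0^{-n})\to v$. By Lemma \ref{l:semigroup}(b), there are $\gamma_n\in T\cap G_2$ such that the sequence $g_n=s_n^ns_0^{-n}\gamma_n$ is bounded. By \eqref{eq:cost},
\[
\psi(xg_n)\leq\psi(x)+n(1-\lambda(s_n))=\psi(x)+o(1).
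\]
Any cluster point of $(g_n)$ therefore lies in $T$ and projects to $v$. Hence $\pi(T)\supset\Z X+\ker\lambda$. The commutators of elements of $T$ with these projections generate $G_2/G_3$, so $G_2\subset T$ by Lemma \ref{l:semigroup}(c). We conclude that
\[
\lambda(\xi(x))=k_\lambda(\lambda(x))
\]
for a continuous $1$-periodic function $k_\lambda$ with $k_\lambda(0)=0$. The function $h_\lambda(t)=t+k_\lambda(t)$ is nondecreasing, since \eqref{eq:cost} gives $h_\lambda(t+a)\leq h_\lambda(t)+1=h_\lambda(t+1)$ for $|a|\leq1$.

Suppose that $\lambda$ lies in the span of $\mathcal L\setminus\{\pm\lambda\}$. Write $\lambda=\sum_{j=1}^la_j\mu_j$ with linearly independent $\mu_j\in\mathcal L\setminus\{\pm\lambda\}$ and $a_j\neq0$. All elements of $\mathcal L$ have dual norm one, so $l\geq2$. We have
\[
k_\lambda\Bigl(\sum_ja_jt_j\Bigr)=\sum_ja_jk_{\mu_j}(t_j)\quad\text{for all }t_1,\dots,t_l\in\R .
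\]
Taking a mixed difference in $t_1$ and $t_2$ shows that $k_\lambda$ is additive. Being bounded, it vanishes.

The elements of $\mathcal L$ with $k_\lambda\neq0$ can therefore be listed as $\pm\lambda_1,\dots,\pm\lambda_m$, and for each $i$ there is $e_i\in V_1$ with $\lambda_i(e_i)=1$ on which all of $\mathcal L\setminus\{\pm\lambda_i\}$ vanishes. Put $W=\bigcap_i\ker\lambda_i$ and $h_i=h_{\lambda_i}$. The formulas for the norm and for $\varphi$ follow by evaluating the functionals in $\mathcal L$.
\end{proof}

\subsection{The higher layers}

Put
\[
\Lambda:=\Z e_1\oplus\dots\oplus\Z e_m\oplus W,\qquad L:=\pi^{-1}(\Lambda).
\]
The set $L$ is a closed cocompact subgroup of both $G$ and $H$. It is generated in $G$ by $B\cap L$, and in $H$ by $B'\cap L$. We have $\varphi(v+l)=\varphi(v)+l$ for $l\in\Lambda$.

Call $v\in V_1$ \emph{regular} if $\varphi^{-1}(\varphi(v))=\{v\}$. This means that, for each $i$, the $e_i$-coordinate of $v$ lies in
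\[
E_i:=\{t\in\R:\ h_i^{-1}(h_i(t))=\{t\}\}.
\]
As $h_i$ is monotone and surjective, $h_i(E_i)$ has countable complement. Since $E_i+1=E_i$, the set $E_i\cap(0,1)$ is uncountable. If $m=0$, as is the case in Theorem \ref{t:riem}, then $L=G$ and every point is regular.

For $v\in K$, let $B_v=B\cap\pi^{-1}(v)$, and define $B_v'$ in the same way. If $\pi(x)+v$ is regular, then $f(xB)=f(x)B'$ implies
\begin{equation}\label{eq:fibre}
f(xB_v)=f(x)B'_{v'},\quad\text{where }v'=\varphi(\pi(x)+v)-\varphi(\pi(x)).
\end{equation}
In particular,
\begin{equation}\label{eq:BL}
f_x(B\cap L)=B'\cap L\quad\text{whenever $\pi(x)$ is regular.}
\end{equation}

\begin{proposition}\label{p:higher}
If $\pi(x_0)$ is regular, then the restriction of $f_{x_0}$ to $L$ is a homomorphism.
\end{proposition}

\begin{proof}
Replacing $f$ by $f_{x_0}$, we may assume that $x_0=e$. This only composes each $h_i$ with translations. All points of $\Lambda$ are now regular, and $\varphi$ fixes them.

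Take a basis of $V_1$, followed by a basis of $V_2$, and so on. Let $N_i$ be the subspace on which the first $i$ coordinates vanish. For both group laws, $N_i$ is a normal subgroup whose cosets are the affine subspaces parallel to it, and $N_i/N_{i+1}\cong\R$ is central modulo $N_{i+1}$. It follows that the lexicographic order is invariant under left and right multiplication in both groups. Every nonempty compact set $C$ has a largest element $\max C$, and
\[
\max(C_1C_2)=\max C_1\cdot\max C_2 .
\]

Let $\mathcal P$ be the family of nonempty compact sets $C\subset L$ such that
\[
f(xC)=f(x)f(C)\quad\text{for all }x\in L.
\]
It is closed under products, and $f(C_1C_2)=f(C_1)f(C_2)$ for $C_1,C_2\in\mathcal P$. By \eqref{eq:BL} it contains $B\cap L$, so its members cover $L$.

\medskip\noindent\textbf{Claim 1.} The points $\max C$, $C\in\mathcal P$, are dense in $L$.

\medskip
Their closure $T$ is a subsemigroup of $L$. Put $s_v=\max B_v$ for $v\in K$. If $v\in K\cap\Lambda$, then $B_v\in\mathcal P$ by \eqref{eq:fibre}, so $s_v\in T$. By Lemma \ref{l:semigroup}, $T$ is a group, and $\pi(T)=\Lambda$.

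Let $t\in E_i\cap(0,1)$ and $v\in K\cap\Lambda$. Repeated use of \eqref{eq:fibre} shows that
\[
B_{te_i}B_vB_{-te_i}\in\mathcal P\qquad\text{and}\qquad B_{te_i}B_{-te_i}\in\mathcal P .
\]
Dividing the two maxima, we find $s_{te_i}s_vs_{te_i}^{-1}\in T$. So $T$ contains the commutator of $s_{te_i}$ and $s_v$, which equals $t[e_i,v]$ modulo $G_3$. Uncountably many values of $t$ occur, and they generate a dense subgroup of $\R$. In addition, $T\cap G_2$ contains representatives of all brackets $[w,w']$ with $w,w'\in W$. Hence the image of $T\cap G_2$ in $G_2/G_3$ is dense. By Lemma \ref{l:semigroup}(c), $T=L$.

\medskip\noindent\textbf{Claim 2.} Let $\mu$ be the coordinate with index $i+1$. If $C\in\mathcal P$, and both $C$ and $f(C)$ lie in $N_i$, then $\max_C\mu=\max_{f(C)}\mu$.

\medskip
Let $V_j$ be the layer to which this coordinate belongs, so that $N_i\subset G_j$. Put $R=R_k$ and $n=\lfloor R^j\rfloor$. Each element of $\delta_{1/R}(C^n)$ is a $*_R$-product of $n$ factors of size $O(1/n)$. The laws $*_R$ are triangular polynomials with bounded coefficients, so induction on the coordinates shows that these products are uniformly bounded. By \eqref{eq:blowdown},
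\[
\sup_{g\in C^n}|\mu(f(g))-\mu(g)|=o(R^j)=o(n).
\]
On the other hand, $f(C^n)=f(C)^n$, and $\mu$ is additive on $N_i$ for both group laws. Thus $n\max_{f(C)}\mu-n\max_C\mu=o(n)$, which proves the claim.

\medskip
We now show, by induction on $i\geq\dim V_1$, that $f|_L$ induces an injective homomorphism $L/N_i\to H/N_i$. For $i=\dim V_1$ this holds because $\varphi$ is the identity on $\Lambda$. For $i=\dim G$ it is the assertion of the proposition.

Assume that the statement holds for some $i<\dim G$. Call a member of $\mathcal P$ \emph{thin} if it lies in a single coset of $N_i$. Products of thin sets are thin. If $C\in\mathcal P$ and $g\in C$, then the induction hypothesis gives
\[
f\bigl(x(C\cap gN_i)\bigr)=f(x)\bigl(f(C)\cap f(g)N_i\bigr)\quad\text{for all }x\in L.
\]
So $C\cap gN_i$ is a thin member of $\mathcal P$.

Let $\Sigma\subset L/N_{i+1}\times H/N_{i+1}$ consist of the pairs
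\[
\bigl((\max C)\,z,\ (\max f(C))\,z\bigr),\qquad C\text{ thin},\quad z\in N_i/N_{i+1}.
\]
This is a subsemigroup, and it projects onto the first factor because thin sets cover $L$. If the first entry of such a pair is trivial, then $C$ and $f(C)$ lie in $N_i$, and the second entry is trivial by Claim 2. Multiplying two pairs with first entry $g$ by a pair with first entry $g^{-1}$, we see that they coincide. Hence $\Sigma$ is the graph of a homomorphism
\[
\rho:L/N_{i+1}\to H/N_{i+1}.
\]
It agrees with $f$ modulo $N_i$ and is the identity on $N_i/N_{i+1}$, so it is injective. Using the thin sets $B\cap L\cap gN_i$, we see that $\rho$ is bounded on the image of $B\cap L$. Any cluster value of $\rho$ at $e$ thus has bounded powers. Therefore $\rho$ is continuous.

Consider the continuous function
\[
\psi:L\to N_i/N_{i+1}\cong\R,\qquad\psi(x):=\rho(x)^{-1}f(x).
\]
If $C$ is thin and $c=\max C$, then $f(xc)\leq f(x)\max f(C)$. The two sides agree modulo $N_i$, and $\max f(C)=\rho(c)$ modulo $N_{i+1}$. Consequently,
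\[
\psi(xc)\leq\psi(x)\quad\text{for all }x\in L.
\]
The maximum of any member of $\mathcal P$ is also the maximum of a thin one. By Claim 1, the last inequality holds for all $c\in L$. Hence $\psi$ is constant, and $\psi=\psi(e)=0$. This means that $f|_L$ induces $\rho$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Replacing $f$ by a suitable $f_{x_0}$, we may assume that $0\in V_1$ is regular. By Proposition \ref{p:higher}, $f|_L$ is a homomorphism. A continuous homomorphism from a closed cocompact subgroup of $G$ to a simply connected nilpotent Lie group extends to $G$ \cite[Theorem 2.11]{R}. The extension $\rho:G\to H$ of $f|_L$ satisfies $\pi\circ\rho=\pi$. So it is surjective, and since the dimensions agree it is an isomorphism. As $L$ is cocompact and $f$ is ball-preserving, $\rho(y)^{-1}f(y)$ is bounded on $G$.

If $m=0$, then $L=G$ and $f=\rho$. It remains to show that $(G,d)$ is exceptional if $m\geq1$. For this we compare $f$ on two parallel cosets, much as is done for horizontal lines in \cite{BFS}.

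There is $t\in E_1$ with $h_1(t)\neq t$. Otherwise $E_1=h_1(E_1)$ would be dense, and $h_1$ would be the identity. Choose $x$ with $\pi(x)=te_1$, and put $c=\rho(x)^{-1}f(x)$. By Proposition \ref{p:higher}, $f_x$ is a homomorphism on $L$. For $g\in L$, the sequence
\[
\rho(g)^{-n}\,c\,f_x(g)^n=\rho(xg^n)^{-1}f(xg^n)
\]
is bounded and polynomial in $n$, hence constant. So $f_x(g)=c^{-1}f(g)c$ on $L$.

By \eqref{eq:BL}, conjugation by $c$ preserves the compact set $B'\cap L$. Its orbits are polynomial, so it fixes this set pointwise. Thus $c$ commutes with $L$, and hence is central in $H$. Finally, $\pi(c)=(h_1(t)-t)e_1\neq0$. A real multiple $z$ of $\rho^{-1}(c)$ is therefore central in $G$ and satisfies $\pi(z)=e_1$. By the formula for the norm in Proposition \ref{p:first}, $(G,d)$ is exceptional.
\end{proof}

\subsection{From affine maps to isometries}

To finish, we show that in the two classes of interest a single ball determines the distance.

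\begin{proposition}\label{p:ballSR}
Two left-invariant sub-Riemannian distances on $G$ with the same unit ball are equal.
\end{proposition}

\begin{proof}
A sub-Riemannian structure $(\Delta,\langle\cdot,\cdot\rangle)$ is determined by the quadratic form $q$ on $\mathfrak g^*$ which assigns to $\mu$ the squared norm of $\mu|_\Delta$. We recover $q$ from $B$.

Fix $\lambda\in V_1^*$ with $\max_B\lambda=1$. Its restriction to $\Delta$ is $\langle X,\cdot\rangle$ for a unit vector $X\in\Delta$. The ball $B$ is the set of endpoints $g$ of curves from $e$ whose control $u\in L^2([0,1],\Delta)$ has norm at most $1$, and $\lambda(g)=\int_0^1\langle X,u\rangle\,dt$. In particular, $X$ is the only point of $B$ at which $\lambda=1$, so it is determined by $B$.

Let $B_\varepsilon=\{g\in B:\lambda(g)\geq1-\varepsilon^2/2\}$. Write $u=X+\varepsilon v$ and $a=\int_0^1\langle X,v\rangle\,dt$. The conditions $\|u\|_{L^2}\leq1$ and $\lambda(g)\geq1-\varepsilon^2/2$ become
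\[
-\frac\varepsilon2\leq a\leq-\frac\varepsilon2\|v\|_{L^2}^2 .
\]
They force $\|v\|_{L^2}\leq1$ and $a=O(\varepsilon)$. Conversely, if $\|v_0\|_{L^2}<1$ and $\int_0^1\langle X,v_0\rangle\,dt=0$, then $v=v_0-\varepsilon X/2$ satisfies them for small $\varepsilon$.

If $\gamma$ has control $u$, then $\gamma(t)\cdot(-tX)$ has control $\varepsilon e^{t\ad X}v(t)$. Hence, uniformly for $\|v\|_{L^2}\leq1$,
\[
g\cdot(-X)=\varepsilon\int_0^1e^{t\ad X}v(t)\,dt+O(\varepsilon^2).
\]
We now maximize over the unit ball of the orthogonal complement of the constant function $X$. For every $\mu\in\mathfrak g^*$ this gives
\[
\Bigl(\lim_{\varepsilon\to0}\frac1\varepsilon\max_{g\in B_\varepsilon}\mu\bigl(g\cdot(-X)\bigr)\Bigr)^2=\int_0^1q\bigl(\mu\circ e^{t\ad X}\bigr)\,dt-\mu(X)^2 .
\]
So $B$ determines the quadratic form $\mu\mapsto\int_0^1q(\mu\circ e^{t\ad X})\,dt$. Since $\ad X$ is nilpotent, the linear operator sending $q$ to this form is unipotent, and therefore injective.
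\end{proof}

\begin{proof}[Proof of Theorem \ref{t:riem}]
The set $K$ is an ellipsoid of dimension at least two, so $(G,d)$ is not exceptional. By Theorem \ref{t:main}, $f_e$ is an isomorphism. By Proposition \ref{p:balls}, after a common rescaling of the distances it maps $B$ onto $B'$. Apply Proposition \ref{p:ballSR} to $d$ and the pullback of $d'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:carnot}]
Lemma \ref{l:SC} shows that (1) implies (2) in dimension at least two. Example \ref{ex:product} below shows that (1) and (2) both fail when (3) fails, in particular for $G=\R$. It remains to deduce (1) from (3).

Assume (3). If $G$ were exceptional, then $\pi(z)$ would be central, because the center of a Carnot group is a graded subspace. We would get $G=\R\pi(z)\times G_0$, where $G_0$ is generated by $W$. Parametrizing geodesics in the two factors with constant speed shows that $d$ would be the maximum of the two distances. This is excluded.

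By Theorem \ref{t:main} and Proposition \ref{p:balls}, we may therefore assume that $f$ is an automorphism $\rho$ with $\rho(B)=B$. It preserves the sets $B^n=\delta_nB$, so the automorphisms $\delta_{1/n}\circ\rho\circ\delta_n$ preserve $B$. They converge to an automorphism $\rho_0$ which preserves $B$ and commutes with the dilations. Thus $\rho_0$ is an isometry. The linear map $\rho_0^{-1}\rho$ is unipotent and preserves a bounded neighborhood of the origin. Hence it is the identity, and $\rho=\rho_0$.
\end{proof}

\section{Examples}\label{s:ex}

We first show that the exceptional case does occur.

\begin{ex}\label{ex:product}
Let $G=\R\times G_0$ carry the distance $\max\{|t-t'|,d_0\}$. Let $h$ be an increasing homeomorphism of $\R$ with $h(t+1)=h(t)+1$ which is not a translation, such as $h(t)=t+\frac1{10}\sin(2\pi t)$. It preserves each of the relations $|t-t'|<1$, $|t-t'|=1$ and $|t-t'|>1$. Hence $(t,g)\mapsto(h(t),g)$ satisfies (C) and (S), but it is neither affine nor isometric.
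\end{ex}

The assumption on the dimensions cannot be removed from Theorem \ref{t:main} either.

\begin{ex}
For any $G$, give $H=\R\times G$ the maximum distance. For every continuous function $u:G\to[0,1]$, the map $g\mapsto(u(g),g)$ preserves the distance $1$.
\end{ex}

Finally, for general geodesic distances, ``affine'' cannot be improved to ``isometric''.

\begin{ex}
Let $G$ be the first Heisenberg group, with exponential coordinates $(w,z)\in\R^2\times\R$. It is not exceptional for any distance. Let $d_1$ be the Finsler distance whose norm has the unit ball $C=\{|w|\leq1,\ |z|\leq1\}$. Let $d_2$ be the one for which this ball is the convex hull of $C$ and the points $\pm(\frac12,0,2)$. Then $d_2\leq d_1\leq2d_2$.

By Pontryagin's maximum principle, a unit speed $d_2$-geodesic from $e$ has a covector $(\lambda(t),\nu)\in\R^2\times\R$, with $\nu$ constant and $\dot\lambda=\nu J\dot w$ for a quarter turn $J$. The control maximizes this covector over the unit ball, and the maximum is
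\[
\max\bigl\{|\lambda|+|\nu|,\ |\tfrac12\lambda_1+2\nu|\bigr\}=1.
\]
If the second term equals $1$ at some time, then $|\nu|\geq1/4$, and so $|w(t)|\leq8$ throughout. In that case $z(t)=O(t)$, and the distance from $e$ at time $t$ is $O(1+\sqrt t)$. Hence the geodesic has length at most some constant $r_0$.

Longer geodesics thus have their control in $C$. It follows that the spheres of radius $r$ for $d_1$ and $d_2$ coincide for every $r>2r_0$. The automorphism $(w,z)\mapsto(-w,z)$ is an isometry of $d_1$, so it preserves every such $d_2$-distance $r$ in both directions. It is not an isometry of $d_2$, since it does not preserve the norm.
\end{ex}

\section{Final comments}\label{s:final}

The \emph{unit distance graph} of a metric space has the points of the space as vertices, and joins two of them when their distance is $1$. An isomorphism of such graphs has property (S). By Theorem \ref{t:main}, among simply connected nilpotent Lie groups of dimension at least two with geodesic distances, this abstract graph determines the group. By Theorem \ref{t:riem}, among Riemannian and sub-Riemannian distances it determines the metric as well.

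The theorem of Beckman and Quarles requires neither continuity nor surjectivity, and we have not proved that form of the statement for nonabelian groups. Continuity is needed already in Proposition \ref{p:balls}, and we do not know whether an arbitrary self-map of the sub-Riemannian Heisenberg group which preserves one distance is an isometry.

We have also not treated distances that are not geodesic, such as the Kor\'anyi distance. For these one would work with the word length defined by the unit ball. The proof of Proposition \ref{p:exposed} uses that the function $D$ changes little when the center of a large ball is moved slightly, and an integer-valued length does not have this property.

\end{document}
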